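\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{thmB}{Theorem 2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cC}{\mathcal C}

\title{\bf Magnetization plateaus and triplet crystals\\ in the Shastry--Sutherland antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the spin-$1/2$ Heisenberg antiferromagnet on the Shastry--Sutherland lattice has magnetization plateaus at exactly $1/3$ and $1/2$ of saturation, provided that the ratio $\alpha$ of the inter-dimer and intra-dimer couplings is small. The widths of the plateaus are $\frac32\alpha^2+O(\alpha^3)$ and $2\alpha+O(\alpha^2)$. The ground-state magnetization is determined for all fields outside three windows, of widths $O(\alpha^3)$, $O(\alpha^3)$ and $O(\alpha^2)$. On the plateaus the triplets crystallize, at zero and at low positive temperatures, into six striped states and two checkerboard states, respectively.

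The proof combines a redistribution of the energy over triples of dimers with a space-time Pirogov--Sinai expansion. The quantum terms are not small compared with the Peierls constant, and we control them as quadratic forms.
\end{abstract}

\section{A summary of results}

\subsection{Introduction}

The Shastry--Sutherland (S-S) model is a planar Heisenberg antiferromagnet built from mutually orthogonal dimers, with coupling $1$ inside a dimer and $\alpha$ between dimers. It was introduced in \cite{SS} because, for small $\alpha$ and zero field, the product of dimer singlets is its exact ground state. Interest in the model in a magnetic field $h$ came with the compound SrCu$_2$(BO$_3$)$_2$, whose magnetization stays constant on several intervals of the field \cite{Ka,On}. Such an interval is called a \emph{plateau}.

Plateaus at $1/3$ and $1/2$ of saturation were predicted by Momoi and Totsuka \cite{MT} and by Miyahara and Ueda \cite{MU}. These works treat polarized triplets as hard-core bosons, truncate a perturbation series in $\alpha$, and analyze the resulting Hamiltonian approximately. Higher-order series and tensor-network computations appear in \cite{DSM,CM}.

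Exact results have been obtained after changing the model. The paper \cite{MSKU} adds couplings under which the spin of each dimer is conserved. Dublenych \cite{Du} found the $1/3$ plateau for Ising spins. The closest result is that of Verkholyak, Stre\v cka, Mila and Schmidt \cite{VSMS}, who obtained both plateaus when the inter-dimer coupling is of Ising type. Each of these models reduces exactly to a classical one. For the Heisenberg model itself, we know of no proof that a fractional plateau exists.

This paper gives such a proof for small $\alpha$. Put
\begin{equation}\label{crit}
h_1=1-\alpha^2,\qquad h_2=1+\tfrac12\alpha^2,\qquad h_3=1+2\alpha-\alpha^2 .
\end{equation}
We obtain the following.
\begin{description}
\item[(i)] The ground-state magnetization is exactly $1/3$ between $h_1$ and $h_2$, apart from margins of size $O(\alpha^3)$. It is exactly $1/2$ between $h_2$ and $h_3$, apart from margins $O(\alpha^3)$ and $O(\alpha^2)$. See Theorem 1.
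\item[(ii)] Outside the same margins it equals $0$ below $h_1$ and $1$ above $h_3$. Thus the widths of the two fractional plateaus are found to leading order.
\item[(iii)] On the $1/3$ plateau the triplets form diagonal stripes, and on the $1/2$ plateau a checkerboard. This order persists up to temperatures proportional to the distance from $h$ to the fields \eqref{crit}. See Theorem 2.
\end{description}
The patterns and the second-order couplings agree with those of \cite{MT}. What is new is the proof that they describe the full quantum model in the thermodynamic limit.

\subsection{The PGSs and the quantum terms}

After a unitary transformation, the Hamiltonian consists of a classical lattice gas and a quantum remainder. The gas has three energy scales. A triplet of the wrong polarization costs an energy of order $1$, two neighboring particles repel with energy $\alpha/2$, and certain pairs at distance $2$ repel with energy $\alpha^2/2$. The last interaction selects the stripes as \emph{periodic ground states} (PGSs). We identify the PGSs by redistributing the energy so that all local terms can be minimized together, as in \cite{HS}. Clusters of three dimers were used for this purpose in \cite{VSMS}.

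The quantum Pirogov--Sinai theory of \cite{BKU,DFF} requires a perturbation that is small compared with the Peierls constant; degenerate classical parts are treated in \cite{DFFR,KU}. On the $1/3$ plateau the Peierls constant is at most of order $\alpha^2$. The remainder, however, contains an exchange of order $\alpha$, and a correlated hopping of order $\alpha^2$ that acts on the stripes themselves. The key observation is Lemma \ref{second}: every second-order term of the remainder starts or ends in a configuration of energy at least of order $\alpha$. This makes the remainder small as a quadratic form.

To use form bounds we follow Yarotsky \cite{Ya}, who treated a unique ground state by means of an expansion of Kennedy and Tasaki \cite{KT}. Several ground states are handled by the induction of Zahradn\'ik \cite{Za}; cf.\ \cite{BI} for complex weights. We give these arguments in full.

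\section{Formal preliminaries and basic facts}

\subsection{The S-S model}

The dimers are labeled by $x=(x_1,x_2)\in\Z^2$. Put $e_x=(1,0)$ if $x_1+x_2$ is even and $e_x=(0,1)$ if it is odd, and write $x_\pm=x\pm e_x$. The set $\tau_x=\{x_-,x,x_+\}$ is a \emph{triple}, with \emph{center} $x$ and \emph{ends} $x_\pm$. We will often use two facts.
\begin{description}
\item[(T1)] Each site is the center of one triple and an end of two.
\item[(T2)] Each nearest-neighbor bond lies in exactly one triple, where it joins the center to an end.
\end{description}

Dimer $x$ carries two spins $1/2$, denoted by $\mathbf S_{x,+}$ and $\mathbf S_{x,-}$. Set
\[
\mathbf T_x=\mathbf S_{x,+}+\mathbf S_{x,-},\quad \mathbf D_x=\mathbf S_{x,+}-\mathbf S_{x,-},\quad n_x=\mathbf S_{x,+}\cdot\mathbf S_{x,-}+\tfrac34,\quad m_x=T_x^3 .
\]
Thus $n_x$ projects on the triplet states. In a square $\Lambda\subset\Z^2$ the S-S Hamiltonian is
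\begin{equation}\label{H}
H_\Lambda=\sum_{x\in\Lambda}(n_x-hm_x)+\alpha\sum_{\tau_x\subset\Lambda}w_x,\qquad
w_x=\mathbf S_{x,+}\cdot\mathbf T_{x_+}+\mathbf S_{x,-}\cdot\mathbf T_{x_-}.
\end{equation}
Here $\alpha>0$ and $h\ge0$. The total magnetization $M=\sum_xm_x$ is conserved.

Each dimer has a basis consisting of the singlet $s$ and the triplets $t_+,t_0,t_-$. A \emph{configuration} $\sigma$ assigns one of these states to each site and is identified with the product vector. We call $t_+$ a \emph{particle} and $t_0,t_-$ \emph{high} states. Let $\rho_x$ be the indicator of a particle at $x$, and $\chi_x$ that of a high state. Then
\begin{equation}\label{onsite}
n_x-hm_x=(1-h)\rho_x+\eta_x,\qquad \eta_x:=\mathbf 1(\sigma_x=t_0)+(1+h)\mathbf 1(\sigma_x=t_-)\ge\chi_x .
\end{equation}

By \emph{symmetries} we mean the group generated by the shifts by vectors with even coordinate sum and by the rotation $(x_1,x_2)\mapsto(1-x_2,x_1)$. Symmetries map triples to triples. They act unitarily, exchanging the two spins of a dimer when its ends are exchanged. They permute the operators $w_x$, and they map configurations to configurations up to a sign.

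\subsection{Magnetization. Equilibrium states}

Let $e(h)=\lim|\Lambda|^{-1}\min\operatorname{spec}H_\Lambda$, the limit being taken along growing squares. It is not affected by boundary terms of norm $O(|\partial\Lambda|)$. The function $e$ is concave, with slopes in $[-1,0]$ for $h>0$. The \emph{ground-state magnetization} is $m(h)=-e'(h)$, and saturation corresponds to $m=1$. Wherever the derivative exists, $\langle M\rangle/|\Lambda|\to m(h)$ along any sequence of finite-volume ground states.

For a $6\Z^2$-periodic configuration $g$, put $O^g_\Lambda=\sum_{x\in\Lambda}\mathbf 1(\sigma_x=g_x)$ and
\[
P^g(\lambda)=\lim\,(\beta|\Lambda|)^{-1}\log\Tr e^{-\beta(H_\Lambda-\lambda O^g_\Lambda)} .
\]
For a $6\Z^2$-periodic state $\omega$, write $\omega(O^g)$ for the mean of $O^g_\Lambda$ per site. We use two standard facts \cite[\S\S5.3, 6.2]{BR}. The right derivative of $P^g$ at $0$ equals $\omega(O^g)$ for some $6\Z^2$-periodic KMS state $\omega$ of the S-S model at inverse temperature $\beta$. Weak limit points of KMS states as $\beta\to\infty$ are ground states.

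\subsection{The classical gas. Ranges of the field}

Put $\mu=h-h_1$, and let $d$ be the distance from $h$ to $\{h_1,h_2,h_3\}$. Equivalently, $d$ is the distance from $\mu$ to $\{0,\frac32\alpha^2,2\alpha\}$.

The \emph{stripes} are the six configurations with particles on $\{x:x_1\pm x_2\equiv r \pmod 3\}$ and singlets elsewhere. The \emph{checkerboards} are the two configurations with particles on $\{x:x_1+x_2\equiv r\pmod 2\}$ and singlets elsewhere. Given a constant $C\ge8$, we consider five ranges of $\mu$. To each we attach a number $\gamma_0$, a set $G$ of configurations and their magnetization $m_G$:
\[
\begin{array}{c|c|c|c|c}
\text{range}&\mu&\gamma_0&G&m_G\\ \hline
J_0&[-2C\alpha^3,\,-C\alpha^3]&C\alpha^3/5&\text{all singlets}&0\\
J_1&[C\alpha^3,\,\frac32\alpha^2-C\alpha^3]&C\alpha^3/5&\text{stripes}&1/3\\
J_2&[\frac32\alpha^2+C\alpha^3,\,\alpha]&C\alpha^3/5&\text{checkerboards}&1/2\\
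J_3&[\alpha,\,2\alpha-C\alpha^2]&C\alpha^2/5&\text{checkerboards}&1/2\\
J_4&[2\alpha+C\alpha^2,\,2\alpha+2C\alpha^2]&C\alpha^2/5&\text{all particles}&1
\end{array}
\]
We always take $\alpha$ small in terms of $C$, so that $\gamma_0\le d/5$ in each range. The symmetries act transitively on $G$, and distinct members of $G$ differ on every $3\times3$ square.

The \emph{redistributed energy} of the triple $\tau_x$ is $\Phi_x=\eta_x+\varphi_x$, where
\begin{equation}\label{phi}
\varphi_x=\frac\alpha2\rho_x(\rho_{x_+}+\rho_{x_-})+\frac{\alpha^2}2\rho_{x_+}\rho_{x_-}-a\rho_x-b(\rho_{x_+}+\rho_{x_-})-c .
\end{equation}
The coefficients are chosen as follows.
\begin{itemize}
\item In $J_0$ and $J_1$ we take $a=b=\mu/3$, with $c=0$ in $J_0$ and $c=-\mu/3$ in $J_1$.
\item In $J_2,J_3,J_4$ we take $a=\mu/2-\alpha^2/4$ and $b=\mu/4+\alpha^2/8$, with $c=-a$ in $J_2,J_3$ and $c=\alpha-2a$ in $J_4$.
\end{itemize}
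In each range $a+2b=\mu$, and $c=c(h)$ is affine with slope $-m_G$. For a finite set $A$ we write $\Phi_A=\sum_{x\in A}\Phi_x$.

\section{Main theorems}

\subsection{The PGSs and the transformed Hamiltonian}

\begin{thmI}
Let $C\ge8$, let $\alpha$ be small in terms of $C$, and let $\mu$ lie in one of the five ranges.
\begin{description}
\item[(i)] We have $\Phi_x\ge\chi_x$, and every non-zero value of $\Phi_x$ is at least $d/5$. In $J_0,J_1,J_2$ we have $\Phi_x\ge\alpha/5$ whenever $\tau_x$ contains two neighboring particles.
\item[(ii)] A configuration satisfies $\Phi_x=0$ for all $x$ if and only if it belongs to $G$.
\end{description}
\end{thmI}

\begin{thmII}
For every $\kappa\ge1$ there are $C\ge8$ and $\alpha_0>0$ with the following property. For $0<\alpha<\alpha_0$ there exist unitaries $U_\Lambda$, and Hermitian operators $V_A$ acting on finite connected sets $A\subset\Z^2$. The $V_A$ do not depend on $h$, commute with $M$ and are permuted by the symmetries. In each of the five ranges the following assertions hold.
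\begin{description}
\item[(i)] For $g\in G$ let $K^g_\Lambda=\sum_{x\in\Z^2}\Phi_x+\sum_{A\subset\Lambda}V_A$, acting on configurations equal to $g$ outside $\Lambda$. Then, in operator norm,
\begin{equation}\label{UHU}
U_\Lambda H_\Lambda U_\Lambda^*=K^g_\Lambda+c(h)|\Lambda|+O(|\partial\Lambda|),\qquad \|U_\Lambda O_\Lambda^gU_\Lambda^*-O_\Lambda^g\|\le18\alpha|\Lambda| .
\end{equation}
\item[(ii)] There are numbers $\delta_A\ge0$ such that
\begin{equation}\label{form}
\pm V_A\le\delta_A(\gamma_0+\Phi_A),\qquad \sup_x\sum_{A\ni x}(1+e^{\kappa|A|})\,\delta_A\le\frac1{2\kappa}.
\end{equation}
\end{description}
\end{thmII}

Theorems I and II are proved in Sections 4 and 5.

\subsection{Histories. Contour definitions}

Choose $\gamma\in[\gamma_0,d/5]$ and $\beta\ge4\kappa/\gamma$. Put $n=\lfloor\beta\gamma/\kappa\rfloor\ge4$ and $t=\beta/n$, so that $\kappa\le t\gamma\le2\kappa$. For a finite collection $I$ of finite connected sets, define
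\[
T_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}\exp\Big[-t\Big(\sum_x\Phi_x+\sum_{A\in I'}V_A\Big)\Big].
\]
By inclusion--exclusion, $e^{-tK^g_\Lambda}$ is the sum of $T_I$ over all collections of connected subsets of $\Lambda$. The operator $T_I$ does not change the configuration outside the union of the sets in $I$.

A \emph{history} is a cyclic sequence $(\sigma^j,I^j)_{j\in\Z_n}$. All $\sigma^j$ must agree with one $g\in G$ outside a finite set, and $\sigma^{j+1}=\sigma^j$ outside $D^j:=\bigcup_{A\in I^j}A$. The \emph{weight} of the history is $\prod_j\langle\sigma^{j+1}|T_{I^j}|\sigma^j\rangle$. Weights need not be positive. They are invariant under the symmetries, since each $\sigma^j$ occurs once as a bra and once as a ket, so that signs cancel.

Points of $\Z^2\times\Z_n$ are called \emph{cells}. Two distinct cells are \emph{adjacent} if each coordinate differs by at most $1$. Distances in $\Z^2$ are measured in the maximum norm. A cell $(x,j)$ is \emph{$g$-correct}, where $g\in G$, if the $5\times5$ square centered at $x$ misses $D^j$ and $\sigma^j=g$ on this square. We call $g$ the \emph{label} of the cell. Adjacent correct cells have equal labels, because their squares overlap in at least a $4\times4$ square, on which the two configurations coincide.

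A \emph{support} is a connected component $\Gamma$ of the set of cells that are not correct. By Lemma \ref{fact} below, each component of the complement of $\Gamma$ has a well-defined label. A \emph{contour} $\xi$ consists of a support, these labels, and the restriction of the history to the support. It is a \emph{$g$-contour} if the infinite component has label $g$. The union of the finite components is denoted by $\Int\xi$. Filling each component according to its label gives a history whose only contour is $\xi$. The weight of this history is denoted by $w(\xi)$.

\begin{thmIII}[The Peierls bound]
There is an absolute constant $q$ such that the following holds for all large $\kappa$, with $C$ and $\alpha$ as in Theorem II. For every finite connected set $\Gamma$ of cells,
\[
\sum_{\xi\text{ with support }\Gamma}|w(\xi)|\le e^{-p|\Gamma|},\qquad p=\frac{\kappa/2-1}{q}-50 .
\]
\end{thmIII}

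The proof is given in Section 6.

\subsection{Plateaus and crystals}

The next two theorems concern the original Hamiltonian \eqref{H}. Their proofs occupy Section 7.

\begin{thmA}
There are absolute constants $C$ and $\alpha_0>0$ such that, for $0<\alpha<\alpha_0$,
\[
m(h)=\begin{cases}
0,&0<h<h_1-C\alpha^3,\\
1/3,&h_1+C\alpha^3<h<h_2-C\alpha^3,\\
1/2,&h_2+C\alpha^3<h<h_3-C\alpha^2,\\
1,&h>h_3+C\alpha^2 .
\end{cases}
\]
In particular, the maximal intervals on which $m=1/3$ and $m=1/2$ have lengths $\frac32\alpha^2+O(\alpha^3)$ and $2\alpha+O(\alpha^2)$. Any other plateau with $0<m<1/2$ has width at most $2C\alpha^3$.
\end{thmA}

\begin{thmB}
There is an absolute constant $\beta_0$ with the following property. Let $0<\alpha<\alpha_0$, let $h$ lie in the second or third interval of Theorem 1, and let $\beta\ge\beta_0/d$. For every stripe $g$ in the former case, and every checkerboard $g$ in the latter, there is a $6\Z^2$-periodic KMS state $\omega_g$ with
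\[
\omega_g(O^g)\ge0.99 .
\]
There are also periodic ground states satisfying this bound. The six striped states are distinct and break the translation symmetry of the S-S lattice. The two checkerboard states are distinct and break its rotation symmetry.
\end{thmB}

\section{The PGSs via triples}

\begin{proof}[Proof of Theorem I]
(i) The function $\varphi_x$ depends on the pattern $(\rho_{x_-},\rho_x,\rho_{x_+})$ and is unchanged when the pattern is reversed. In $J_0$ it vanishes on $000$. It is at least $|\mu|/3=d/3$ on the other patterns, and at least $\alpha/2$ on $110$ and $111$. In the other ranges its values are
\[
\begin{array}{c|cccccc}
&000&100&010&101&110&111\\ \hline
J_1&\frac\mu3&0&0&\frac{\alpha^2}2-\frac\mu3&\frac\alpha2-\frac\mu3&\alpha+\frac{\alpha^2}2-\frac{2\mu}3\\[2pt]
J_2,J_3&a&a-b&0&0&\frac\alpha2-b&\alpha-a\\[2pt]
J_4&2a-\alpha&2a-b-\alpha&a-\alpha&a-\alpha&a-b-\frac\alpha2&0
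\end{array}
\]
In the last two rows,
\[
a-b=\frac{\mu-\frac32\alpha^2}4,\qquad \frac\alpha2-b=\frac{2\alpha-\mu}4-\frac{\alpha^2}8,\qquad \alpha-a=\frac{2\alpha-\mu}2+\frac{\alpha^2}4 ,
\]
and $|\mu-2\alpha|\ge8\alpha^2$. Hence every entry not displayed as $0$ is at least $d/5$. In $J_1$ and $J_2$ the last two entries are at least $\alpha/5$. Together with \eqref{onsite}, this proves (i).

(ii) The members of $G$ have zero energy, by the table. Conversely, let all $\Phi_x$ vanish. Then there are no high states, and the ranges $J_0$ and $J_4$ are immediate. In $J_2$ and $J_3$ each triple has pattern $010$ or $101$. By (T2) each bond then contains exactly one particle, so the configuration is a checkerboard.

In $J_1$ each triple contains exactly one particle. In particular, no two particles are neighbors. Consider a particle, which by symmetry we place at $(0,0)$. The triples containing it force the sites $(\pm1,0)$, $(0,\pm1)$ and $(0,\pm2)$ to be empty. The triples centered at $(1,0)$, $(-1,0)$ and $(0,2)$ now show that there is exactly one particle in each of the pairs
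\[
\{(1,1),(1,-1)\},\qquad\{(-1,1),(-1,-1)\},\qquad\{(1,2),(-1,2)\}.
\]
The reflection $x_2\mapsto-x_2$ preserves the triples, so we may suppose that $(1,1)$ is occupied. Then $(1,2)$ is empty, $(-1,2)$ is occupied, $(-1,1)$ is empty, and $(-1,-1)$ is occupied.

Thus every particle has exactly two occupied diagonal neighbors, and they are opposite to each other. The particles therefore fill whole diagonal lines. Two such lines of different directions would either share a site or contain two neighboring sites, and both possibilities have been excluded. So all the lines are parallel. Each triple meets three consecutive diagonals of that direction, so exactly one of any three consecutive diagonals is occupied. The configuration is a stripe.
\end{proof}

\section{The unitary transformation}

\subsection{Expansion to second order}

The operator $\mathbf D_x$ is odd under the exchange of the two spins, so it only connects the singlet with the triplets. Moreover, $\langle s|D_x^iD_x^k|s\rangle=\delta_{ik}$, by rotation invariance and the identity $\mathbf D_x\cdot\mathbf D_x=3$ on the singlet. Put $\mathbf F_x=\mathbf T_{x_+}-\mathbf T_{x_-}$. Then
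\[
w_x=u_x+B_x+B_x^*,\qquad u_x=\tfrac12\mathbf T_x\cdot(\mathbf T_{x_+}+\mathbf T_{x_-}),\qquad B_x=\tfrac12\,n_x(\mathbf D_x\cdot\mathbf F_x)(1-n_x).
\]
Both $u_x$ and $B_x$ commute with $M$, and $u_x$ commutes with every $n_z$. The operator $B_x$ turns a singlet at $x$ into a triplet and commutes with $n_z$ for $z\ne x$. It annihilates configurations with singlets at both ends of $\tau_x$. Finally,
\begin{equation}\label{BB}
B_x^*B_x=\tfrac14(1-n_x)\,\mathbf F_x\cdot\mathbf F_x .
\end{equation}
In particular $\|B_x\|\le\sqrt2$, so that $L_x:=B_x-B_x^*$ has norm less than $3$.

Set $U_\Lambda=\exp\big(\alpha\sum_{\tau_x\subset\Lambda}L_x\big)$, and expand $U_\Lambda H_\Lambda U_\Lambda^*$ in nested commutators. Since $[L_x,\sum_zn_z]=-B_x-B_x^*$, we obtain
\begin{equation}\label{exp}
U_\Lambda H_\Lambda U_\Lambda^*=\sum_{x\in\Lambda}(n_x-hm_x)+\alpha\sum_xu_x+\alpha^2\sum_{x,y}\big([L_x,u_y]+[B_x,B_y^*]\big)+\sum_{A\subset\Lambda}R_A .
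\end{equation}
The two middle sums are over triples contained in $\Lambda$. The operator $R_A$ collects the commutators of order at least $3$ in $\alpha$ whose constituent supports have union $A$. It is Hermitian and depends neither on $h$ nor on $\Lambda$.

\begin{lemma}\label{rem}
For $\alpha$ small in terms of $\kappa$, we have $\sum_{A\ni z}e^{\kappa|A|}\|R_A\|\le C(\kappa)\alpha^3$ for every site $z$.
\end{lemma}

\begin{proof}
The terms in question are $\frac{\alpha^k}{k!}[L_{x_k},\dots[L_{x_1},X]\dots]$, where $X=n_y$ and $k\ge3$, or $X=\alpha w_y$ and $k\ge2$. Such a term vanishes unless each $\tau_{x_i}$ meets the union of the earlier supports. This leaves at most $9i$ choices for $x_i$. The set $A$ is then connected and has at most $3(k+1)$ sites, so $z\in A$ leaves at most $(6k+7)^2$ choices for $y$. Each commutator increases the norm by a factor of at most $6$. The contribution of a given $k$ is thus at most $(6k+7)^2(54\alpha)^ke^{3\kappa(k+1)}\|X\|$. It remains to sum over $k$.
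\end{proof}

For a finite set $A$, let $Q_A$ project on the configurations that have no high state in $A$ and no two neighboring particles in $A$.

\begin{lemma}\label{second}
Let $A=\tau_x\cup\tau_y$. Then $Q_AYQ_A=0$ for each of the operators
\begin{equation}\label{Y}
Y=[L_x,u_y];\qquad Y=[B_x,B_y^*]\ \ (x\ne y);\qquad Y=[B_x,B_x^*]+\tfrac12(\rho_{x_+}+\rho_{x_-}-\rho_{x_+}\rho_{x_-})\ \ (x=y).
\end{equation}
\end{lemma}

\begin{proof}
The operator $E=\sum_{z\in A}(n_z-m_z)$ is non-negative and vanishes on the range of $Q_A$. It commutes with $u_y$, while $B_x$ raises it by $1$ and $B_x^*$ lowers it by $1$. This settles the first case. It also gives $B_y^*Q_A=0$, and hence
\[
Q_A[B_x,B_y^*]Q_A=-Q_AB_y^*B_xQ_A .
\]

Let $x=y$. In the absence of high states, $\mathbf T_z\cdot\mathbf T_z=2\rho_z$ and $\mathbf T_z\cdot\mathbf T_{z'}=\rho_z\rho_{z'}$ for $z\ne z'$. So \eqref{BB} becomes
\[
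B_x^*B_x=\tfrac12(1-\rho_x)(\rho_{x_+}+\rho_{x_-}-\rho_{x_+}\rho_{x_-}).
\]
On the range of $Q_A$ the factor $1-\rho_x$ can be dropped, because $\rho_x=1$ forces $\rho_{x_\pm}=0$. This settles the third case.

Let $x\ne y$, and suppose that $\langle B_y\sigma',B_x\sigma\rangle\ne0$ for configurations $\sigma,\sigma'$ in the range of $Q_A$. Let $\Sigma,\Sigma'\subset A$ be their sets of particles. Comparing the positions of triplets gives $\Sigma\cup\{x\}=\Sigma'\cup\{y\}$, so that $y\in\Sigma$. Since $B_y\sigma'\ne0$, some end $z$ of $\tau_y$ belongs to $\Sigma'$. If $z\ne x$, then $z$ and $y$ are neighboring particles of $\sigma$, which is excluded. Therefore $x$ is an end of $\tau_y$. In the same way $y$ is an end of $\tau_x$. This contradicts (T2).
\end{proof}

\subsection{Proof of Theorem II}

Let $V_A$ be the sum of the following terms:
\begin{itemize}
\item[(a)] $\alpha\big(u_x-\frac12\rho_x(\rho_{x_+}+\rho_{x_-})\big)$, if $A=\tau_x$;
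\item[(b)] $\alpha^2Y_A$, where $Y_A$ is the sum of the operators \eqref{Y} over ordered pairs of intersecting triples with union $A$;
\item[(c)] $R_A$.
\end{itemize}
Each of the three terms is Hermitian, is independent of $h$, commutes with $M$ and is covariant under the symmetries.

(i) Subtract $\sum_{A\subset\Lambda}V_A$ from \eqref{exp}. By \eqref{onsite} and (T1), what is left equals, up to boundary terms,
\begin{equation}\label{cl}
\sum_{x\in\Lambda}\Big[\eta_x-\mu\rho_x+\frac\alpha2\rho_x(\rho_{x_+}+\rho_{x_-})+\frac{\alpha^2}2\rho_{x_+}\rho_{x_-}\Big].
\end{equation}
Since $a+2b=\mu$, this is $\sum_{x\in\Lambda}(\Phi_x+c)$, again up to boundary terms. The first relation in \eqref{UHU} follows. The second follows from $\|[L_x,O^g_\Lambda]\|\le18$.

(ii) Below, $C_1,C_2$ denote absolute constants. The Hermitian operator (a) annihilates configurations without high states in $\tau_x$, and its norm is at most $C_1\alpha$. By Theorem I, it lies between $\pm C_1\alpha\Phi_A$.

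For (b), note that $\|Y_A\|\le C_2$. In $J_3$ and $J_4$ this already gives $\alpha^2\|Y_A\|\le5C_2C^{-1}\gamma_0$. In $J_0,J_1,J_2$, Theorem I and (T2) give $1-Q_A\le5\alpha^{-1}\Phi_A$. By Lemma \ref{second}, $Y_A=(1-Q_A)Y_A+Q_AY_A(1-Q_A)$. Hence, for any vector $\psi$,
\[
|\langle\psi,Y_A\psi\rangle|\le2C_2\|\psi\|\,\|(1-Q_A)\psi\|\le C_2\Big(\alpha\sqrt C\,\|\psi\|^2+\frac5{\alpha^2\sqrt C}\langle\psi,\Phi_A\psi\rangle\Big).
\]
As $\gamma_0=C\alpha^3/5$ in these ranges, we get $\pm\alpha^2Y_A\le5C_2C^{-1/2}(\gamma_0+\Phi_A)$.

The term (c) lies between $\pm\gamma_0\cdot5\|R_A\|/(C\alpha^3)$. Terms (a) and (b) occur only for $|A|\le5$. Using Lemma \ref{rem}, we obtain the first bound in \eqref{form} with
\[
\sum_{A\ni x}(1+e^{\kappa|A|})\delta_A\le C'(\kappa)\big(\alpha+C^{-1/2}\big).
\]
Now choose $C$ large, and then $\alpha_0$ small. \qed

\section{The Peierls bound}

\subsection{Factorization of weights}

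\begin{lemma}\label{fact}
Let $\Gamma$ be a support in a history, and $W$ a component of its complement. Then all cells of $W$ adjacent to $\Gamma$ have the same label. Histories correspond bijectively to finite families of contours with disjoint, non-adjacent supports and matching labels, the label at infinity being specified. The weight of a history is the product of the weights of its contours.
\end{lemma}

\begin{proof}
The first assertion is a parity argument; cf.\ \cite{Ti}. Cells adjacent to $\Gamma$ and not in $\Gamma$ are correct. Let $F_g$ be the set of edges joining $\Gamma$ to $g$-correct cells of $W$. A triangle of the cell graph contains either no edges or two edges leaving $W$. In the latter case their ends in $W$ are equal or adjacent, so they have the same label. Thus each triangle contains an even number of edges of $F_g$.

Modulo $2$, all cycles are generated by triangles and by one loop in the time direction, which may be placed far from $\Gamma$. So every cycle meets $F_g$ an even number of times. Suppose that two labels $g\ne g'$ occurred. Since $\Gamma$ and $W$ are connected, some cycle would enter $W$ through $F_g$ and leave it through $F_{g'}$, meeting each set once. This is a contradiction.

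Next, let $(x,j)\in W$ and $(y,j)\notin W$, with $x,y$ at distance at most $2$. Along a shortest path between them, the last cell before the first exit from $W$ is correct, and its $5\times5$ square contains both $x$ and $y$. So $x,y\notin D^j$, and $\sigma^j$ agrees at $x$ and $y$ with the label of $W$. Consequently, filling the components by their labels leaves every cell of $\Gamma$ incorrect and makes every other cell correct. For the same reason, contours with non-adjacent supports and matching labels can be combined without changing which cells are correct. This gives the bijection.

If $(x,j)$ is correct, then $\tau_x$ misses $D^j$ and $\Phi_x(\sigma^j)=0$. If $(x,j)\in\Gamma$, each site of $\tau_x$ either belongs to the $j$-th layer of $\Gamma$ or is frozen at the value given by a label. Each $A\in I^j$ lies in a single support. So the exponents in $T_{I^j}$ are sums of terms, one for each contour, acting on disjoint sets of unfrozen sites. The exponentials factorize, and so does the alternating sum.
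\end{proof}

\subsection{Proof of Theorem III}

\begin{lemma}\label{slab}
Let $D=\bigcup_{A\in I}A$ and $X=\{y:\tau_y\cap D=\varnothing,\ \Phi_y(\sigma)>0\}$. Then
\[
|\langle\sigma'|T_I|\sigma\rangle|\le e^{-\kappa|X|+|D|}\prod_{A\in I}e^{-\kappa|A|}.
\]
\end{lemma}

\begin{proof}
Restrict to configurations equal to $\sigma$ outside $D$, and consider the entire function
\[
f(z)=\Big\langle\sigma'\Big|\exp\Big[-t\Big(\sum_x\Phi_x+\sum_{A\in I}z_AV_A\Big)\Big]\Big|\sigma\Big\rangle .
\]
Let $|z_A|\le r_A:=1+e^{\kappa|A|}$. By \eqref{form} and $\gamma\ge\gamma_0$,
\[
\sum_{A\in I}(\operatorname{Re}z_A)V_A\ge-\frac1{2\kappa}\big(\gamma|D|+\Phi_D\big).
\]
The terms $\Phi_y$ with $y\in X$ are constants, each at least $\gamma$. Hence the Hermitian part of $\sum_x\Phi_x+\sum_Az_AV_A$ is at least $\gamma|X|-\gamma|D|/(2\kappa)$. Since $\kappa\le t\gamma\le2\kappa$, we get $|f(z)|\le e^{-\kappa|X|+|D|}$.

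The matrix element of $T_I$ is obtained from $f$ by taking, in each variable, the value at $1$ minus the value at $0$. By Cauchy's formula, this operation is integration over $|z_A|=r_A$ against $dz_A/\big(2\pi i\,z_A(z_A-1)\big)$. It costs a factor of at most $(r_A-1)^{-1}=e^{-\kappa|A|}$.
\end{proof}

By Theorem I(ii) and compactness, there is $R\ge2$ with the following property. If $\Phi_y(\sigma)=0$ for all $y$ within distance $R$ of $x$, then $\sigma$ agrees with a member of $G$ on the $5\times5$ square centered at $x$. The zero set of $\Phi_y$ depends only on the range, so $R$ is an absolute constant. Put $q=(2R+3)^2$.

Consider the history of a single contour with support $\Gamma$. Let $\Gamma^j$ be the $j$-th layer of $\Gamma$, and let $X^j$ be the set $X$ of Lemma \ref{slab} for $(\sigma^j,I^j)$. Every site of $\Gamma^j$ lies within distance $R+1$ of $D^j\cup X^j$. Therefore $|\Gamma^j|\le q(|D^j|+|X^j|)$. Since $\sum_{A\in I^j}|A|\ge|D^j|$, Lemma \ref{slab} gives
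\[
|w(\xi)|\le e^{-(\kappa/2-1)|\Gamma|/q}\prod_j\prod_{A\in I^j}e^{-\kappa|A|/2}.
\]
For large $\kappa$ we have $\sum_{A\ni0}e^{-\kappa|A|/2}\le1$, the sum being over connected sets. All $A\in I^j$ lie in $\Gamma^j$, so the sum of the double product over the collections $I^j$ is at most $e^{|\Gamma|}$. There are at most $4^{|\Gamma|}$ choices of states on $\Gamma$, and at most $6^{26|\Gamma|}$ choices of labels. As $1+\log4+26\log6<50$, Theorem III follows. \qed

\section{Proof of Theorems 1 and 2}

\subsection{Stability of the PGSs}

We use the theorem of Koteck\'y and Preiss \cite{KP} in the following form. Consider polymers with finite connected supports in the cell graph. Call two polymers compatible if their supports are disjoint and non-adjacent. There is an absolute constant $p_0$ with the following property. Suppose that, for each $\Gamma$, the moduli of the activities of the polymers with support $\Gamma$ sum to at most $e^{-p_0|\Gamma|}$. Then the partition function of any finite set of polymers is non-zero. It has a logarithm $\sum_\cC\Psi(\cC)$, the sum being over clusters of polymers from this set, and $\Psi(\cC)$ depends only on the activities in $\cC$. The union of the supports in a cluster is connected. If $\|\cC\|$ denotes its size, then for every cell $u$,
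\begin{equation}\label{KP}
\sum_{\cC\ni u}|\Psi(\cC)|\,e^{\|\cC\|}\le1 .
\end{equation}

A \emph{volume} is a finite set $W$ of cells with connected complement. Let $\partial W$ be the set of cells of $W$ adjacent to the complement. Let $Z^g(W)$ be the total weight of the histories in which all cells outside $W\setminus\partial W$ are $g$-correct. If $\Lambda^+$ is the square $\Lambda$ enlarged by $3$ on each side, then
\begin{equation}\label{trace}
Z^g(\Lambda^+\times\Z_n)=\Tr e^{-\beta K^g_\Lambda}.
\end{equation}

The components of $\Int\xi$ are volumes. Denote the label of such a component $W'$ by $g(W')$, and define the activity of a $g$-contour by
\[
\zeta(\xi)=w(\xi)\prod_{W'}\frac{Z^{g(W')}(W')}{Z^g(W')}.
\]
Suppose that the denominators do not vanish. Decompose $Z^g(W)$ according to the external contours, using Lemma \ref{fact}, and iterate in their interiors. This shows that $Z^g(W)$ is the polymer partition function of the $g$-contours supported in $W\setminus\partial W$, with activities $\zeta$.

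\begin{lemma}\label{stab}
There is an absolute constant $c_0$ such that, for large $\kappa$, all $Z^g(W)$ are non-zero and $|\zeta(\xi)|\le|w(\xi)|\,e^{c_0|\Gamma|}$ for every contour $\xi$ with support $\Gamma$.
\end{lemma}

\begin{proof}
Take $c_0=2\cdot73\cdot26$, and $\kappa$ so large that $p-c_0\ge p_0$. We use induction on $v(\xi)=|\Gamma\cup\Int\xi|$. Suppose that the activities with $v(\xi)\le k$ are defined and obey the bound. By Theorem III, \eqref{KP} applies to the model formed by these $g$-contours. In that model put
\[
\psi^g_k(u)=\sum_{\cC\ni u}\Psi(\cC)/\|\cC\| .
\]
This function is bounded by $1$, constant in time and $6\Z^2$-periodic. The symmetries preserve activities and act transitively on $G$. Hence its mean $f_k$ does not depend on $g$.

Let $W$ be a volume with $|W|\le k$. All contours in $W$ have $v\le k$, so $Z^g(W)\ne0$. The sums $\log Z^g(W)$ and $\sum_{u\in W}\psi_k^g(u)$ differ only by contributions of clusters meeting $\partial W$. By \eqref{KP}, they differ by at most $|\partial W|$. Tiling each time layer by $6\times6$ squares shows that the second sum is within $72|\partial W|$ of $f_k|W|$. Thus
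\[
\big|\log Z^g(W)-f_k|W|\big|\le73|\partial W|\qquad\text{for all }g\in G .
\]
If $v(\xi)=k+1$, we apply this to the components $W'$ of $\Int\xi$. The volume terms cancel in $\zeta(\xi)$, and $\sum_{W'}|\partial W'|\le26|\Gamma|$. This completes the induction.
\end{proof}

Fix a site $x$. For a function $F$ of $\sigma_x^0$, let $\langle F\rangle_W^g$ denote the sum $Z^g(W)$ with the factor $F$ inserted, divided by $Z^g(W)$.

\begin{lemma}\label{ins}
For large $\kappa$, if $|F|\le1$ then $|\langle F\rangle^g_W-F(g_x)|\le1/200$ for all $g\in G$ and all volumes $W$.
\end{lemma}

\begin{proof}
We use induction on $|W|$. Put $u=(x,0)$. The factor $F-F(g_x)$ vanishes unless $u\in\Gamma\cup\Int\xi$ for a (unique) external contour $\xi$, with support $\Gamma$. Fix $\xi$. If $u\in\Gamma$, the factor is a constant of modulus at most $2$. If $u$ lies in a component $W'$ of $\Int\xi$, summation inside $W'$ replaces it by $\langle F\rangle_{W'}^{g(W')}-F(g_x)$. By induction this has modulus at most $3$.

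The total weight of the histories having $\xi$ as an external contour is $\zeta(\xi)$ times a polymer partition function. The latter is obtained from $Z^g(W)$ by deleting the polymers that are incompatible with $\xi$ or have $\Gamma$ in their interior. By \eqref{KP}, the clusters containing a polymer of the first kind contribute at most $27|\Gamma|$ to the logarithm.

For polymers of the second kind, note the following. If $u$ lies in the support or the interior of a contour, then the support contains a cell $(x+(r,0),0)$ with $r\ge0$ smaller than the size of the support. So the clusters containing such a polymer contribute at most $\sum_{r\ge0}e^{-r-1}<1$.

The same observation shows that at most $\ell C_3^\ell$ supports of size $\ell$ are possible for $\xi$, with an absolute constant $C_3$. By Theorem III and Lemma \ref{stab},
\[
|\langle F\rangle^g_W-F(g_x)|\le3\sum_{\ell\ge1}\ell C_3^\ell\,e^{-(p-c_0)\ell}e^{27\ell+1}.
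\]
This is at most $1/200$ when $\kappa$ is large.
\end{proof}

We now fix an absolute $\kappa$ for which Theorem III and Lemmas \ref{stab} and \ref{ins} hold. Theorem II then fixes $C$ and $\alpha_0$. We decrease $\alpha_0$, if necessary, so that $18\alpha_0\le1/200$.

\subsection{Proof of Theorem 1}

Let $h,h'$ belong to the same range, and let $g\in G$. For both fields use $\gamma=\gamma_0$, so that $n$ and $t$ are the same. On configurations equal to $g$ outside a finite set, $\sum_x\Phi_x$ is the excess of the energy \eqref{cl} over its value on $g$. By \eqref{onsite}, passing from $h'$ to $h$ therefore adds $-(h-h')(M-M(g))$ to this sum, where $M-M(g)$ is the excess magnetization. The $V_A$ do not depend on the field and commute with $M$. Hence $T_I$ commutes with $M$, and
\begin{equation}\label{TI}
T_I(h)=T_I(h')\,e^{t(h-h')(M-M(g))}.
\end{equation}

Put $W=\Lambda^+\times\Z_n$, and let $W_0$ be the volume obtained from $W$ by removing the layer $j=0$. In a history counted by $Z^g(W_0)$ we have $\sigma^0=g$. If the weight of the history is non-zero, then $M(\sigma^j)=M(g)$ for every $j$. By \eqref{TI}, $Z^g(W_0)$ takes the same value at $h$ and at $h'$.

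The cluster expansions of $\log Z^g(W)$ and $\log Z^g(W_0)$ differ only by clusters meeting $\Lambda^+\times\{-1,0,1\}$. By \eqref{KP} and \eqref{trace},
\[
\Big|\log\Tr e^{-\beta K_\Lambda^g(h)}-\log\Tr e^{-\beta K^g_\Lambda(h')}\Big|\le6|\Lambda^+|\qquad\text{for all }\beta\ge4\kappa/\gamma_0 .
\]
Divide by $\beta$ and let $\beta\to\infty$. The lowest eigenvalue of $K_\Lambda^g$ is thus the same at $h$ and at $h'$. By \eqref{UHU},
\[
e(h)-e(h')=c(h)-c(h')=-m_G\,(h-h').
\]

So $e$ is affine on each range, with slope $-m_G$. The ranges $J_2$ and $J_3$ share an endpoint and have the same slope. Since $e$ is concave with slopes in $[-1,0]$, the slope $0$ extends from $J_0$ to all smaller positive fields, and the slope $-1$ extends from $J_4$ to all larger fields. This proves the formula for $m(h)$. The statements about widths follow from the monotonicity of $m$. \qed

\subsection{Proof of Theorem 2}

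Take $\gamma=d/5$ and $\beta_0=20\kappa$. Apply Lemma \ref{ins} to the volume in \eqref{trace}, with $F=\mathbf 1(\sigma^0_x=g_x)$. It shows that, in the Gibbs state of $K^g_\Lambda$, the mean of $O^g_\Lambda$ is at least $0.995|\Lambda|$. By \eqref{UHU}, the mean of $U_\Lambda O^g_\Lambda U_\Lambda^*$ is at least $0.99|\Lambda|$. The Peierls--Bogoliubov inequality gives, for $\lambda>0$,
\[
\log\Tr e^{-\beta(K_\Lambda^g-\lambda U_\Lambda O^g_\Lambda U_\Lambda^*)}\ge\log\Tr e^{-\beta K^g_\Lambda}+0.99\,\beta\lambda|\Lambda| .
\]
By \eqref{UHU} again, $P^g(\lambda)\ge P^g(0)+0.99\lambda$. The facts quoted in Section 2.2 now yield the KMS state $\omega_g$. As $\beta\to\infty$ they yield a ground state with the same bound.

Distinct $g,g'\in G$ differ on a set of sites of density at least $4/9$. Every periodic state therefore satisfies $\omega(O^g)+\omega(O^{g'})\le2-4/9<1.98$. Hence the states $\omega_g$ are distinct, and $\omega_g$ is not invariant under any symmetry that moves $g$. The shift by $(2,0)$ moves every stripe, and the rotation exchanges the two checkerboards. \qed

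\section{A brief note on the remaining fields}

Theorem 1 does not describe the magnetization inside the three windows. Near $h_1$ the correlated hopping can no longer be treated as a small perturbation: the series of \cite{MT} predicts mobile bound pairs of triplets, with a binding energy of order $\alpha^3$. Further plateaus, such as those at $1/8$ and $1/4$ seen in SrCu$_2$(BO$_3$)$_2$, can occur for small $\alpha$ only inside the windows. We do not decide whether they do.

The constant $\alpha_0$ has not been computed. The argument makes it far smaller than the value $\alpha\approx0.63$ used for the compound.

\end{document}
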